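\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\Tp}{\mathcal{T}_+}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tri}{\triangleright}
\newcommand{\up}{{\uparrow}}
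\newcommand{\dn}{{\downarrow}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sh}{Sh}

\title{Generators and relations for the recentering Hopf algebra\\ of Regularity Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruned and Katsetsiadis showed that the Hopf algebra governing recentering in Regularity Structures is the universal envelope of a post-Lie algebra. We compute this envelope: it is the free product of $\R[X_0,\dots,X_d]$ with a free associative algebra. For the trees generated by any subcritical rule in dimension $d\ge1$, we give a minimal set of generators and a complete set of relations. We then treat the Hopf algebra of positive degree, whose characters form the structure group, on decorated trees and on multi-indices. In the cases arising from singular SPDEs it is not a shuffle algebra, even a partially commutative one. It is, however, cut out of a shuffle algebra by conditions whose degree is bounded in terms of the scaling alone, and we find the optimal bound.
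\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The theory of Regularity Structures \cite{Hai} describes solutions of singular stochastic partial differential equations (SPDEs) by local expansions in iterated integrals. A change of base point in these expansions is encoded by a Hopf algebra. In \cite{BHZ}, this Hopf algebra is reached in three steps. One starts from all decorated trees, keeps those that conform to a \emph{rule} read off from the equation, and finally keeps the planted trees of positive degree. The outcome is a commutative Hopf algebra $\Tp$ whose characters form the structure group. A counterpart $\mathsf T^+$ built on multi-indices was constructed in \cite{LOT}.

Building on the deformed grafting of \cite{BM}, Bruned and Katsetsiadis \cite{BK22} proved that the dual of the Hopf algebra of the first step is the universal envelope of a post-Lie algebra, spanned by planted trees and symbols $X_0,\dots,X_d$. They proved the same for multi-indices. These post-Lie algebras have since been generalised in \cite{JZ,Foi25} and studied through deformation theory in \cite{BST,Jac}.

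This leaves the question of which Hopf algebra the envelope is. For ordinary rooted trees, Foissy \cite{Foi02} and Chapoton \cite{Cha} showed that it is a free associative algebra. Dually, the Butcher--Connes--Kreimer Hopf algebra is a shuffle algebra, which identifies branched with geometric rough paths \cite{BC}. The closest result for Regularity Structures is that of \cite{BK23}, extended to planar trees in \cite{ER}. There, the planted trees are shown to generate a tensor algebra, and the whole envelope is written as a quotient of a tensor algebra, by relations recording how the $X_i$ commute with each other and with the tree letters.

We show that the letters can be chosen so that all relations involving trees disappear. We also determine what happens at the other two steps. Let $\CH_R$ be the envelope attached to a rule $R$, and let $\s=(s_0,\dots,s_d)$ be the scaling. Our results can be summarised as follows.

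\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] The Hopf algebra of \cite{BK22}, in which all trees are allowed, is isomorphic to
\[
\R\langle X_0,\dots,X_d,\,W\rangle\,/\,(X_iX_j-X_jX_i)
\]
for a set $W$ of planted trees, all generators being primitive.
\end{enumerate}
Suppose from now on that $d\ge1$.
\begin{enumerate}
\item[(b)] For every subcritical rule, $\CH_R$ is minimally generated by the $X_i$, the trees $I_a(\Xi_p)$ and a set of linear trees indexed by necklaces. A complete set of relations consists of $X_iX_j=X_jX_i$ and the locality relations \eqref{eq:locality}.
\item[(c)] For every rule and all degrees of the noises and kernels, $\Tp$ is a Hopf subalgebra of a shuffle algebra whose letters are the $X_i$ and elements of degree at most $\min_i s_i$. This subalgebra is determined by its part of degree at most $\max_{i\neq j}(s_i+s_j)$, and this bound is optimal. The same holds for $\mathsf T^+$.
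\item[(d)] For every subcritical rule allowing at least one edge, $\Tp$ is not a Hopf quotient of any partially commutative shuffle algebra. The same holds for $\mathsf T^+$.
\end{enumerate}
\end{theorem}

The precise statements are Theorems~\ref{thm:free}, \ref{thm:presentation}, \ref{thm:shuffle} and~\ref{thm:nogo} for decorated trees, and Theorem~\ref{thm:multi} for multi-indices. Part (d) shows that the most direct extension of (a) to the structure group is false, and (c) is what replaces it. For the parabolic scaling, the bound in (c) equals $3$, however rough the noise is.

The proofs start from the way the post-Lie structure splits the action of $X_i$ on a planted tree:
\begin{equation}\label{eq:intro}
\lb X_i,\tau\rb=\up^i\tau-\dn^i\tau .
\end{equation}
The first term comes from the post-Lie product and raises a polynomial decoration. The second comes from the underlying Lie bracket and lowers the decoration of the root edge. Either one can be made the leading term by a suitable filtration. Choosing $\up^i$ leads to free $\R[X]$-modules and to (a). Choosing $\dn^i$ leads to a truncated Koszul complex and to (c). For (b), we read deformed grafting as the evaluation of a polynomial at the position of a node, and separate the nodes by Hermite interpolation.

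The paper is organised as follows. Section~\ref{sec:postlie} collects the facts we need on post-Lie algebras and presentations. Section~\ref{sec:trees} introduces decorated trees and rules. We prove (a) in Section~\ref{sec:free} and (b) in Section~\ref{sec:rules}. Parts (c) and (d) are proved in Section~\ref{sec:positive} for decorated trees and in Section~\ref{sec:multi} for multi-indices.

\section{Post-Lie algebras and presentations}\label{sec:postlie}

The material of this section is classical. All vector spaces are real.

\begin{definition}
A post-Lie algebra is a Lie algebra $(\mathfrak g,[\cdot,\cdot]_0)$ with a bilinear product $\tri$ such that each map $x\tri\cdot$ is a derivation of $[\cdot,\cdot]_0$ and
\begin{equation}\label{eq:postlie}
\lb x,y\rb\tri z=x\tri(y\tri z)-y\tri(x\tri z),\qquad \lb x,y\rb:=[x,y]_0+x\tri y-y\tri x .
\end{equation}
\end{definition}

Then $\lb\cdot,\cdot\rb$ is a Lie bracket, and we write $U(\mathfrak g)$ for its enveloping Hopf algebra. By \cite[Thm.~3.4]{ELM}, $U(\mathfrak g)$ is isomorphic to the enveloping coalgebra of $[\cdot,\cdot]_0$ equipped with the product $A*B=\sum A^{(1)}(A^{(2)}\tri B)$. This is the form in which it appears in \cite{BK22}.

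Let $\fa$ be the abelian Lie algebra with basis $X_0,\dots,X_d$, and let $e_0,\dots,e_d$ be the unit vectors of $\N^{d+1}$. For a set $W$, we consider the Hopf algebra with primitive generators
\[
\CF(W)=\R\langle X_0,\dots,X_d,\,W\rangle\,/\,(X_iX_j-X_jX_i).
\]
Let $\ff(W)$ be the free Lie algebra on $\N^{d+1}\times W$, on which $X_i$ acts by the derivation $(k,w)\mapsto(k+e_i,w)$. The next lemma is a case of Lazard elimination.

\begin{lemma}\label{lem:elim}
One has $\CF(W)\cong U(\fa\ltimes\ff(W))$, with $(k,w)$ corresponding to $\ad_{X_0}^{k_0}\cdots\ad_{X_d}^{k_d}w$.
\end{lemma}

\begin{proof}
An algebra morphism out of either side is the same as a choice of commuting images for the $X_i$ and of arbitrary images for the elements $w=(0,w)$.
\end{proof}

The homology $H_\bullet(\fn)$ of a Lie algebra $\fn$ is that of the complex $\Lambda^\bullet\fn$ with differential
\[
\partial(x_1\wedge\dots\wedge x_m)=\sum_{i<j}(-1)^{i+j-1}[x_i,x_j]\wedge x_1\wedge\cdots\widehat{x_i}\cdots\widehat{x_j}\cdots\wedge x_m .
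\]
In particular $H_1(\fn)=\fn/[\fn,\fn]$.

\begin{lemma}\label{lem:hopf}
Let $\fn$ be a Lie algebra graded by the positive integers. Let $\ff$ be the free Lie algebra on a homogeneous family in $\fn$ that gives a basis of $H_1(\fn)$. Then the natural map $\phi:\ff\to\fn$ is onto. Let $\iota$ be a graded linear section of $\phi$. If a family of homogeneous cycles $\sum_j\sigma_j\wedge\tau_j$ spans $H_2(\fn)$, then the elements $\sum_j[\iota\sigma_j,\iota\tau_j]$ generate the ideal $\ker\phi$. If $\fn$ is free, then $\phi$ is bijective.
\end{lemma}

\begin{proof}
Surjectivity follows by induction on the grading. The ideal $K=\ker\phi$ lies in $[\ff,\ff]$. By Hopf's formula \cite[Ch.~7]{Wei}, the map $\sigma\wedge\tau\mapsto[\iota\sigma,\iota\tau]$ therefore induces an isomorphism $H_2(\fn)\cong K/[\ff,K]$. Homogeneous elements spanning $K$ modulo $[\ff,K]$ generate $K$, again by induction. Finally, $H_2$ vanishes for a free Lie algebra.
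\end{proof}

\section{Decorated trees, rules and non-commuting operators}\label{sec:trees}

Fix a countable set $\mathfrak L$ of types. A \emph{planted tree} is a finite non-planar rooted tree in which each node $v$ carries a type $p_v\in\mathfrak L$, a polynomial decoration $k_v\in\N^{d+1}$ and an edge decoration $a_v\in\N^{d+1}$. The last one decorates the edge from $v$ to its parent. For the root, it decorates the edge on which the tree is planted. The type records the noise at $v$, if any, and for a system of equations also the kernel on the edge below $v$. In symbolic notation, a planted tree is
\[
\tau=I_a(T),\qquad T=X^k\,\Xi_p\prod_jI_{a_j}(T_j).
\]
The planted trees of \cite{BK22} correspond to $\mathfrak L=\N$, with $\Xi_m=\Xi^m$. The \emph{edge weight} of $\tau$ is the sum of all coordinates of all the $a_v$. Its \emph{polynomial weight} is defined in the same way from the $k_v$.

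Let $\sigma$ have root $r$. The deformed grafting product is
\begin{equation}\label{eq:graft}
\sigma\tri\tau=\sum_{v\in\tau}\ \sum_{\ell\le a_r,\ \ell\le k_v}\binom{k_v}{\ell}\,\sigma\curvearrowright_v^\ell\tau ,
\end{equation}
where $\sigma\curvearrowright_v^\ell\tau$ is obtained by making $r$ a child of $v$ and subtracting $\ell$ from both $a_r$ and $k_v$. We use three more operators. The operator $\up^i$ adds $e_i$ to $k_v$ and sums over $v$. The operator $\nabla^i$ subtracts $e_i$ from $k_v$, with coefficient $(k_v)_i$, and sums over $v$. Lastly $\dn^iI_a(T)=I_{a-e_i}(T)$, which is zero if $a_i=0$. We set $\delta_i=\up^i-\dn^i$, and we write $\up^k$ and $\delta^k$ for the monomials of exponent $k\in\N^{d+1}$ in these commuting families.

It is convenient to encode $k_v$ by a monomial in $d+1$ variables attached to $v$, and to write $x_v=(x_{v,0},\dots,x_{v,d})$ for the partial derivatives in these variables. If $a_r$ is encoded by $y^{a_r}/a_r!$, then the inner sum in \eqref{eq:graft} is the operator $\exp(x_v\cdot\partial_y)$. It satisfies
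\begin{equation}\label{eq:commute}
\up^i\exp(x_v\cdot\partial_y)=\exp(x_v\cdot\partial_y)\,(\up^i-\partial_{y_i}).
\end{equation}

\begin{definition}
A \emph{rule} $R$ assigns to each $p\in\mathfrak L$ a non-empty family $R_p$ of finite multisets of $\mathfrak L\times\N^{d+1}$, closed under taking sub-multisets. A tree \emph{conforms} to $R$ if, for each node $v$, the multiset of pairs $(p_u,a_u)$ over the children $u$ of $v$ lies in $R_{p_v}$. The rule is \emph{full} if each $R_p$ contains all finite multisets. It is \emph{bounded} if the set $A\subset\N^{d+1}$ of edge decorations occurring in it is finite.
\end{definition}

The root edge is not constrained. The definition covers the normal rules of \cite[Sec.~5]{BHZ}. Subcriticality in the sense of \cite{BHZ} gives a lower bound on the regularity of each factor allowed in a product, and hence an upper bound on its number of derivatives. Thus \emph{subcritical rules are bounded}, and this is the only property of them that we use.

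Let $\fn_R$ be the span of the conforming planted trees and let $\V_R=\fa\oplus\fn_R$. We define $\tri$ on $\fn_R$ by \eqref{eq:graft}, discarding non-conforming trees, and we set
\[
X_i\tri\tau=\up^i\tau,\qquad \V_R\tri X_i=0,\qquad[\tau,X_i]_0=\dn^i\tau,\qquad[\sigma,\tau]_0=[X_i,X_j]_0=0 .
\]

\begin{proposition}
For every rule, $\V_R$ is a post-Lie algebra.
\end{proposition}

\begin{proof}
For the full rule this is \cite[Sec.~4]{BK22}, the types playing no role. We recall why. The derivation property holds because grafting onto a tree and $\up^j$ both commute with $\dn^i$. For three planted trees, \eqref{eq:postlie} holds as it does for ordinary grafting, because the operators $\exp(x_v\cdot\partial_y)$ commute with each other. The remaining non-trivial case is $\up^i(\sigma\tri\tau)=\delta_i\sigma\tri\tau+\sigma\tri\up^i\tau$, which is \eqref{eq:commute}.

No operation changes the decoration of an existing edge between two nodes, and a node violating $R$ still does so after receiving a child. So the non-conforming trees span an ideal for both operations, and $\V_R$ is the quotient by this ideal.
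\end{proof}

For the bracket $\lb\cdot,\cdot\rb$ we have $\V_R=\fa\ltimes\fn_R$, with $X_i$ acting by $\delta_i$ as in \eqref{eq:intro}. We grade $\fn_R$ by the number of nodes and set $\CH_R=U(\V_R)$.

On trees with $n$ nodes, $[\nabla^i,\up^j]$ is $n$ times the identity if $i=j$, and zero otherwise. We exploit this through the algebraic Stone--von Neumann lemma.

\begin{lemma}\label{lem:weyl}
Let $M$ be an $\N$-graded $\R[X]$-module, each $X_i$ having degree $1$. Suppose that $M$ carries commuting operators $\nabla_i$ of degree $-1$ with $[\nabla_i,X_i]=\id$ and $[\nabla_i,X_j]=0$ for $i\ne j$. Then any homogeneous family that gives a basis of $M/\sum_iX_iM$ is a basis of $M$ over $\R[X]$.
\end{lemma}

\begin{proof}
Let $M^0=\bigcap_i\ker\nabla_i$ and $\pi=\sum_k(-X)^k\nabla^k/k!$. One has $\nabla_i\pi=\pi X_i=0$, so $\pi$ is a projection onto $M^0$ with kernel $\sum_iX_iM$. The map $\R[X]\otimes M^0\to M$ is onto by induction on the degree. It is injective, since applying $\nabla^k$ with $k$ maximal to a relation $\sum_kX^km_k=0$ gives $m_k=0$. If $(w)$ is a family as in the statement, then $(\pi w)$ is a basis of $M^0$. Moreover $w-\pi w$ is an $\R[X]$-combination of elements of $M^0$ of lower degree, so the change of family is unitriangular.
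\end{proof}

\section{A free product for decorated trees}\label{sec:free}

In this section the rule is full and we drop it from the notation. Let $\fn^0$ be the space $\fn$ with the commutator of ordinary grafting, obtained by keeping only $\ell=0$ in \eqref{eq:graft}. Ordinary grafting gives the free pre-Lie algebra on the set of triples $(p,k,a)$ \cite{CL}. We use the theorem of \cite{Cha,Foi02} that \emph{a free pre-Lie algebra in characteristic zero is free as a Lie algebra}.

\begin{theorem}\label{thm:free}
Let $W$ be any set of planted trees that gives a basis of
\begin{equation}\label{eq:W}
\fn^0\Big/\Big([\fn^0,\fn^0]+\sum_i\up^i\fn^0\Big).
\end{equation}
Then the map $\CF(W)\to\CH$ that is the identity on the $X_i$ and on $W$ is an isomorphism of Hopf algebras.
\end{theorem}

\begin{proof}
The operators $\up^i$ and $\nabla^i$ are derivations of ordinary grafting, so they act on $H_1(\fn^0)$. Apply Lemma~\ref{lem:weyl} to the part with $n$ nodes, graded by polynomial weight, with the operators $\up^i$ and $\nabla^i/n$. It shows that the elements $\up^kw$, for $k\in\N^{d+1}$ and $w\in W$, give a basis of $H_1(\fn^0)$. As $\fn^0$ is free, Lemma~\ref{lem:hopf} shows that
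\[
\phi^0:\ff(W)\to\fn^0,\qquad(k,w)\mapsto\up^kw,
\]
is an isomorphism of Lie algebras. We compare it with the Lie morphism
\[
\phi:\ff(W)\to\fn,\qquad(k,w)\mapsto\delta^kw .
\]
Grade $\ff(W)$ by giving $(k,w)$ the edge weight of $w$. Then $\phi^0$ preserves the edge weight. The operators $\dn^i$, and the terms $\ell\neq0$ in \eqref{eq:graft}, lower it strictly. Hence $\phi-\phi^0$ lowers it strictly. Since the weight takes values in $\N$, the map $\phi$ is bijective.

By construction, $\phi$ intertwines the action of $X_i$ on $\ff(W)$ with $\delta_i$. It therefore extends to an isomorphism $\fa\ltimes\ff(W)\to\V$, and we conclude by Lemma~\ref{lem:elim}.
\end{proof}

The same last step applies to $\phi^0$. This gives the following consequence, known from \cite{BM} for the subalgebra generated by planted trees.

\begin{corollary}
The Hopf algebra $\CH$ is isomorphic to the undeformed Hopf algebra $U(\fa\ltimes\fn^0)$, where $X_i$ acts by $\up^i$.
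\end{corollary}

\begin{remark}
The number $\binom{d+1}{2}$ of relations is minimal. Indeed $\R[X]$ is a retract of $\CH$, so $\mathrm{Tor}_2^{\CH}(\R,\R)$ contains $\Lambda^2\fa$. For $d=0$, the whole of $\CH$ is a tensor algebra.
\end{remark}

\begin{remark}
The quotient \eqref{eq:W} is graded by the monomials $m(\tau)=\prod_vu_{p_v,a_v}q^{k_v}$, with finite-dimensional components. Thus $W$ is found by finite linear algebra in each component. The Poincar\'e--Birkhoff--Witt theorem for $\fn^0\cong\ff(W)$ gives its size:
\[
\sum_{w\in W}m(w)=\prod_{i=0}^d(1-q_i)\,\Big(1-\prod_{\tau}\big(1-m(\tau)\big)\Big),
\]
where $\tau$ runs over all planted trees.
\end{remark}

\section{A presentation for subcritical rules}\label{sec:rules}

In this section $R$ is a bounded rule and $A$ is its finite set of edge decorations.

\begin{definition}
A \emph{ladder} is a planted tree in which each node has at most one child. A \emph{broom} is a ladder with any number of additional leaves attached to one of its nodes. A \emph{necklace} is an oriented cycle of at least two nodes, each the child of the next, decorated like the nodes of a planted tree.
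\end{definition}

Let $\CN$ be the span of the conforming necklaces. The operators $\up^i$ and $\nabla^i$ act on it. We define $\tr:\fn_R\to\CN$ as follows. On a ladder with at least two nodes, $\tr$ grafts the root onto the leaf by the inner sum of \eqref{eq:graft} and discards non-conforming necklaces. On all other trees it vanishes.

Choose a set of necklaces that gives a basis of $\CN/\sum_i\up^i\CN$. Turn each of them into a ladder by detaching one node from its parent, keeping all decorations. Let $W_R$ consist of these ladders and of the trees $I_a(\Xi_p)$, for $a\in\N^{d+1}$ and $p\in\mathfrak L$.

\begin{definition}
A tensor $\sum_j\sigma_j\otimes\tau_j$, with $\sigma_j,\tau_j\in\fn_R$ linear combinations of brooms, is \emph{local} if
\[
\sum_j\sigma_j\tri\tau_j=0\qquad\text{and}\qquad\sum_j\tau_j\tri\sigma_j=0 .
\]
\end{definition}

\begin{theorem}\label{thm:presentation}
The Lie morphism $\phi:\ff(W_R)\to\fn_R$, $(k,w)\mapsto\delta^kw$, is onto. The $X_i$ and $W_R$ generate $\CH_R$ minimally, in the sense that they give a basis of $\V_R/\lb\V_R,\V_R\rb$.

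Suppose that $d\ge1$, and let $\iota$ be any graded linear section of $\phi$. Then the Hopf algebra $\CH_R$ is the quotient of $\CF(W_R)$ by the relations
\begin{equation}\label{eq:locality}
\sum_j\iota(\sigma_j)\,\iota(\tau_j)=\sum_j\iota(\tau_j)\,\iota(\sigma_j),\qquad\sum_j\sigma_j\otimes\tau_j\ \text{ local}.
\end{equation}
\end{theorem}

As an illustration, take the equation $(\partial_t-\Delta)u=f(u)\xi$, for which $A=\{0\}$. The tensor $I_a(\Xi)\otimes I_b(\Xi)$ is local when $a,b\neq0$. Branching trees are not needed as generators. For instance, writing $I=I_0$, one has
\[
I\big(\Xi\,I(\Xi)^3\big)=\Big[\!\!\Big[\,I_{e_i}(\Xi),\ I\big(X_i\Xi\,I(\Xi)^2\big)+\tfrac12I_{e_i}\big(\Xi\,I(X_i^2\Xi\,I(\Xi))\big)\Big]\!\!\Big].
\]
The theorem rests on the following computation.

\begin{proposition}\label{prop:homology}
\leavevmode
\begin{enumerate}
\item[(i)] The map $\tr$ induces an isomorphism from the part of $H_1(\fn_R)$ with at least two nodes onto $\CN$.
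\item[(ii)] If $d\ge1$, then $H_2(\fn_R)$ is spanned by the cycles $\sum_j\sigma_j\wedge\tau_j$ coming from local tensors.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a complex of modules.} Fix $n\ge2$ and a type for each element of $[n]=\{1,\dots,n\}$. Let $\CD$ be the span of all polynomial decorations $(k_v)_{v\in[n]}$. The polynomial ring $\CO$ in the derivatives $x_{v,i}$ acts on $\CD$, and $\CD$ is the graded dual of $\CO$.

Let $P_m$ be the free $\CO$-module on the conforming forests of $m$ planted trees with node set $[n]$, carrying edge decorations but no polynomial decorations. We encode the edge decoration $a$ of a root by $y^a/a!$, so that each root carries an element of $\CO[y]$. For $g\in\CO[y]$, write $g^{(c)}=\partial_y^cg$. By \eqref{eq:graft}, grafting a root $r$ that carries $g$ produces
\begin{equation}\label{eq:jet}
\sum_{(w,c)\in[n]\times A}g^{(c)}(x_w)\cdot\big(\text{the forest in which $r$ is a child of $w$ and $a_r=c$}\big),
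\end{equation}
where a term is zero unless it is a conforming forest. Define $\partial:P_m\to P_{m-1}$ as the sum of \eqref{eq:jet} over the roots $r_1<\dots<r_m$, with the sign $(-1)^{j-1}$ for $r_j$.

We read a forest as the wedge product of its trees, ordered by their roots. The part of $\Lambda^\bullet\fn_R$ with $n$ nodes is then obtained from $\CD\otimes_\CO P_\bullet$ by summing over the choices of types and taking coinvariants under the permutations of $[n]$. Both operations are exact, so it suffices to study $\CD\otimes_\CO P_\bullet$.

In the same way, let $P_\circ$ be the free $\CO$-module on the conforming necklaces with node set $[n]$ and no polynomial decorations. The map $\tr$ comes from an $\CO$-linear map $\tr:P_1\to P_\circ$. It closes a ladder with root polynomial $g$ and leaf $w$ by an edge decorated by $c$, with coefficient $g^{(c)}(x_w)$. It is onto, as one sees by taking $g=(y-x_w)^c/c!$. Moreover $\tr\circ\partial=0$. Indeed, only forests of two ladders contribute, and for these the two terms of $\partial$ give the same necklaces with opposite coefficients.

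\medskip
\emph{Step 2: separating the nodes.} Fix $i\in\{0,\dots,d\}$ and set
\[
f_i=\prod_{v<w}(x_{v,i}-x_{w,i}),\qquad\CS=\CO[f_i^{-1}].
\]
The ideals $(y_0-x_{w,0},\dots,y_d-x_{w,d})$ of $\CS[y]$, for $w\in[n]$, are pairwise comaximal, and so are their powers. Since $A$ is finite, the Chinese remainder theorem shows that
\[
\CS[y]\to\CS^{[n]\times A},\qquad g\mapsto\big(g^{(c)}(x_w)\big)_{w,c},
\]
is onto. Let $K$ be its kernel and let $h_{w,c}$ be preimages of the standard basis. Then $\CS[y]=K\oplus\bigoplus_{w,c}\CS h_{w,c}$. We use this decomposition at every root.

A summand of $\CS\otimes_\CO P_m$ is now specified by its set of roots and by a map $\Gamma:[n]\to([n]\times A)\cup\{*\}$. If $v$ is not a root, $\Gamma(v)$ records its parent and its edge decoration. If $v$ is a root, $\Gamma(v)$ is $(w,c)$ or $*$ according to whether $v$ carries $\CS h_{w,c}$ or $K$. We view $\Gamma(v)=(w,c)$ as a decorated arrow from $v$ to $w$. By \eqref{eq:jet}, the differential preserves $\Gamma$.

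Call $C\subset[n]$ \emph{bad} if $\Gamma$ takes the value $*$ on $C$, or if the arrows issued from $C$ do not form a conforming forest. Call the minimal bad sets \emph{circuits}. The set $[n]$ is bad, so circuits exist. A circuit is of one of three kinds: a singleton; the node set of a cycle of length at least two; or a \emph{star}, that is, a set of at least two nodes pointing to a common centre outside the set. The possible sets of roots are exactly those that meet every circuit. Hence
\[
\CS\otimes_\CO P_\bullet=\bigoplus_\Gamma K^{\otimes_\CS\,\Gamma^{-1}(*)}\otimes_\R E_\bullet(\Gamma).
\]
Here $E_m(\Gamma)$ has a basis of symbols $\epsilon_{r_1}\wedge\dots\wedge\epsilon_{r_m}$, indexed by the sets $\{r_1,\dots,r_m\}$ that meet every circuit. The symbols of all other sets are zero. The differential deletes one factor, with alternating signs.

\medskip
\emph{Step 3: the homology of $E(\Gamma)$.} Let $\Omega$ be the intersection of all circuits, so that $E_1(\Gamma)$ has basis $(\epsilon_r)_{r\in\Omega}$. One has $\Omega=[n]$ exactly when $[n]$ is a circuit, that is, when $\Gamma$ is a conforming necklace. In that case $E(\Gamma)$ is the chain complex of a simplex, shifted by one. Thus $H_1=\R$ and $H_2=0$, and $\tr$ sends each $\epsilon_r$ to that necklace.

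Suppose now that some $v\in[n]$ is not in $\Omega$. For $r\in\Omega$ we have $\partial(\epsilon_v\wedge\epsilon_r)=\epsilon_r$, so $H_1=0$. For $r\in\Omega$ and $u\ne r,v$ we also have
\[
\partial(\epsilon_r\wedge\epsilon_u\wedge\epsilon_v)=\epsilon_u\wedge\epsilon_v-\epsilon_r\wedge\epsilon_v+\epsilon_r\wedge\epsilon_u .
\]
Modulo boundaries, $E_2(\Gamma)$ is therefore spanned by the $\epsilon_v\wedge\epsilon_r$ with $r\in\Omega$ and the $\epsilon_u\wedge\epsilon_{u'}$ with $u,u'\notin\Omega$. The former have linearly independent images under $\partial$. The latter are killed by each of the two terms of $\partial$ separately. So the latter span $H_2$.

Let $\epsilon_u\wedge\epsilon_{u'}$ be one of them with non-zero class. We claim that its forest consists of two brooms. Choose circuits $C\not\ni u'$ and $C'\not\ni u$, so that $u\in C$ and $u'\in C'$. For any such choice $C\cup C'=[n]$, since a node $z$ outside this union would give $\partial(\epsilon_u\wedge\epsilon_{u'}\wedge\epsilon_z)=\epsilon_u\wedge\epsilon_{u'}$. The forest is obtained from $\Gamma$ by erasing the arrows issued from $u$ and $u'$. We distinguish three cases.

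Case 1: neither circuit is a star. Then they are disjoint and give two ladders.

Case 2: exactly one is a star, say $C$. Its centre lies in $C'$. One tree is the single node $u$. The other is the ladder given by $C'$, with the nodes of $C\setminus(C'\cup\{u\})$ attached as leaves to the centre.

Case 3: both are stars, with centres $w\in C'$ and $w'\in C$. Then $\{w,w'\}$ is a cycle. It is a circuit, because each of its nodes lies in a star and so is not a bad singleton. If it misses $u$ or $u'$, we use it in place of $C'$ or $C$ and return to Case 2. Otherwise $\{w,w'\}=\{u,u'\}$, and each tree consists of a root with leaves attached. The claim follows.

\medskip
\emph{Step 4: removing the denominators.} Since $P_\circ$ is free, $N=P_1/\partial P_2$ splits as $P_\circ\oplus N'$, where $N'$ is the kernel of $\tr$. By Steps 2 and 3, for each $i$, every element of $N'$ is killed by a power of $f_i$. Multiplication by $f_0$ is injective on $\CO$, hence onto on $\CD$. Therefore
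\begin{equation}\label{eq:torsion}
\CD\otimes_\CO M=0\quad\text{whenever }M[f_0^{-1}]=0 .
\end{equation}
This gives $H_1(\CD\otimes_\CO P)=\CD\otimes_\CO N=\CD\otimes_\CO P_\circ$, which is (i).

Now let $d\ge1$. We first show that $\mathrm{Tor}_1^\CO(\CD,N)=0$. There is an exact sequence $0\to M'\to M\to N'\to0$ in which $M$ is a direct sum of modules $\CO/(f_0^m,f_1^m)$. The polynomials $f_0^m$ and $f_1^m$ are homogeneous and coprime. Their Koszul complex $\CO\to\CO^2\to\CO$ is thus a free resolution of $\CO/(f_0^m,f_1^m)$. Tensoring it with $\CD$ gives its graded dual, which is exact in the middle. So $\mathrm{Tor}_1^\CO(\CD,M)=0$. Also $\CD\otimes_\CO M'=0$ by \eqref{eq:torsion}. The long exact sequence gives $\mathrm{Tor}_1^\CO(\CD,N')=0$, as required.

It follows that $\CD\otimes_\CO\partial P_2\to\CD\otimes_\CO P_1$ is injective. Hence every cycle of $\CD\otimes_\CO P_2$ comes from $\CD\otimes_\CO Z$, where $Z\subset P_2$ is the module of cycles. Let $Z'\subset Z$ consist of the elements that are supported on pairs of brooms and killed by each of the two terms of $\partial$. By Step 3, after clearing denominators, \eqref{eq:torsion} applies to $Z/(Z'+\partial P_3)$. So every cycle is, up to a boundary, in the image of $\CD\otimes_\CO Z'$. The elements of this image give local tensors, which proves (ii).
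\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
Identity \eqref{eq:commute} gives $\tr\circ\delta_i=\up^i\circ\tr$. If $w\in W_R$ is the ladder obtained from a chosen necklace $\omega$, then $\tr(\delta^kw)$ equals $\up^k\omega$ plus terms of lower edge weight. The $\up^k\omega$ form a basis of $\CN$ by Lemma~\ref{lem:weyl}, and hence so do the $\tr(\delta^kw)$. Likewise $\delta^kI_a(\Xi_p)$ equals $I_a(X^k\Xi_p)$ plus terms of lower edge weight. By Proposition~\ref{prop:homology}(i), the $\delta^kw$ with $w\in W_R$ give a basis of $H_1(\fn_R)$.

Minimality follows, since $\V_R/\lb\V_R,\V_R\rb=\fa\oplus\big(H_1(\fn_R)/\sum_i\delta_iH_1(\fn_R)\big)$. By Lemma~\ref{lem:hopf}, $\phi$ is onto. If $d\ge1$, the same lemma and Proposition~\ref{prop:homology}(ii) show that $\ker\phi$ is generated by the elements $\sum_j[\iota\sigma_j,\iota\tau_j]$ attached to local tensors. Finally $\phi$ extends to a surjection $\fa\ltimes\ff(W_R)\to\V_R$ with the same kernel, and we conclude by Lemma~\ref{lem:elim}.
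\end{proof}

\begin{remark}
The map $\tr$ is a kind of divergence. Divergences and wheels play a similar role for Lie algebras of derivations of free algebras in \cite{Pow,Dot}. The complexes $E(\Gamma)$ are variants of the complexes of directed trees of \cite{Koz}.
\end{remark}

\section{A shuffle embedding for trees of positive degree}\label{sec:positive}

Fix a rule $R$, a scaling $\s\in(0,\infty)^{d+1}$ and real numbers $(\beta_p)_{p\in\mathfrak L}$. In applications, $\beta_p$ is the degree of the noise plus the gain of the kernel. Write $|k|_\s=\sum_is_ik_i$. The \emph{degree} of a planted tree is $\sum_v(\beta_{p_v}+|k_v|_\s-|a_v|_\s)$, and that of $X_i$ is $s_i$. Let $\alpha(T)$ be the degree of $I_0(T)$.

The algebra $\Tp$ is the polynomial algebra on the $X_i$ and on symbols $J_a(T)$, where $T$ conforms to $R$ and $|a|_\s<\alpha(T)$. We set $J_a(T)=0$ if $|a|_\s\ge\alpha(T)$. Its coproduct $\Delta^+$ is that of \cite{BHZ} without extended decorations. It is defined together with a multiplicative map $\Delta$ by declaring the $X_i$ primitive for both maps, by $\Delta\Xi_p=\Xi_p\otimes1$, and by
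\begin{equation}\label{eq:coproduct}
\begin{aligned}
\Delta I_a(T)&=(I_a\otimes\id)\Delta T+\sum_\ell\frac{X^\ell}{\ell!}\otimes J_{a+\ell}(T),\\
\Delta^+J_a(T)&=(J_a\otimes\id)\Delta T+\sum_\ell\frac{X^\ell}{\ell!}\otimes J_{a+\ell}(T).
\end{aligned}
\end{equation}
All these sums are finite. The $X_i$ and the planted trees of positive degree span a post-Lie subalgebra $\V_R^+$ of $\V_R$. Pair $X_i$ with $X_i$, and pair $I_a(T)$ with $J_a(T)$ with the weight $|\mathrm{Aut}\,T|\prod_vk_v!$. The terms of $\Delta^+$ with one generator on each side are then the transposes of $\up^i$, $\dn^i$ and \eqref{eq:graft}. This is the duality of \cite{BM,BK22}. Up to the sign of the bracket, it embeds $(\V_R^+,\lb\cdot,\cdot\rb)$ in the Lie algebra of infinitesimal characters of $\Tp$.

We isolate the properties that we need, in order to use them again for multi-indices. For a commutative Hopf algebra $B$ with augmentation ideal $\bar B$, let $Q=\bar B/\bar B^2$. The reduced coproduct $\bar\Delta$ induces a map $\dd:Q\to\Lambda^2Q$, which extends to a differential on $\Lambda^\bullet Q$ by the Leibniz rule.

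\begin{definition}\label{def:taylor}
Let $\mathfrak T$ be a set with maps $\alpha:\mathfrak T\to\R$, $\nu:\mathfrak T\to\N\setminus\{0\}$ and $\kappa:\mathfrak T\to\N$. A Hopf algebra structure on
\[
B=\R\big[X_0,\dots,X_d,\ J_a(T):T\in\mathfrak T,\ |a|_\s<\alpha(T)\big]
\]
is \emph{of Taylor type} if the following conditions hold.
\begin{enumerate}
\item The $X_i$ are primitive. The Hopf algebra is graded both by degree and by $\nu$, where $X_i$ has bidegree $(s_i,0)$ and $J_a(T)$ has bidegree $(\alpha(T)-|a|_\s,\nu(T))$.
\item Up to a global sign, $\dd J_a(T)$ is the sum of $\sum_iX_i\wedge J_{a+e_i}(T)$, of multiples of terms $X_i\wedge J_b(T')$ with $\kappa(T')<\kappa(T)$, and of multiples of terms $J_b(T')\wedge J_c(T'')$.
\end{enumerate}
\end{definition}

By \eqref{eq:coproduct}, $\Tp$ is of Taylor type, with $\nu$ the number of nodes and $\kappa$ the polynomial weight. For $d\ge1$ we set
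\[
s_{\min}=\min_is_i,\qquad\theta_*=\max_{i\neq j}(s_i+s_j).
\]
Let $H^\bullet(B)$ be the cohomology of the cobar complex $\bar B\to\bar B^{\otimes2}\to\bar B^{\otimes3}\to\cdots$, whose first two maps are $\bar\Delta$ and $\bar\Delta\otimes\id-\id\otimes\bar\Delta$. Thus $H^1(B)$ is the space $\CP$ of primitive elements.

\begin{proposition}\label{prop:vanishing}
Let $B$ be of Taylor type, with $d\ge1$. Then $\CP$ injects into $Q$, and it is spanned by the $X_i$ and by elements of degree at most $s_{\min}$. Moreover $H^2(B)$ vanishes in every degree $\theta>\theta_*$.
\end{proposition}

\begin{proof}
We work in a fixed bidegree $(\theta,n)$. We first recall the classical identification of $H^\bullet(B)$ with the cohomology of $(\Lambda^\bullet Q,\dd)$, see \cite{Hoc}. Filter the cobar complex by the total number of generators in a tensor of monomials. This number is at most $n+\theta/s_{\min}$, so the filtration is finite. The associated graded complex is the cobar complex of the symmetric coalgebra on $Q$, whose cohomology is $\Lambda^mQ$ in cohomological degree $m$ and filtration degree $m$. The next differential is $\dd$, and the later ones vanish for degree reasons. In particular, $\CP$ is mapped isomorphically onto $\ker\dd\subset Q$.

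For $n=0$ the complex is the exterior algebra on the $X_i$, and the claims are clear. Let $n\ge1$. Let $\dd_0$ be the differential defined by
\[
\dd_0X_i=0,\qquad\dd_0J_a(T)=\sum_iX_i\wedge J_{a+e_i}(T).
\]
For $\Tp$, this is the transpose of the bracket $[\cdot,\cdot]_0$. To a monomial of $\Lambda^\bullet Q$ with $q$ factors $J_{a_j}(T_j)$ we attach the pair $(n-q,\sum_j\kappa(T_j))\in\N^2$, ordered lexicographically. We normalise the global sign of $\dd$. Then $\dd_0$ preserves this pair and $\dd-\dd_0$ lowers it. So the leading part of a $\dd$-cocycle is a $\dd_0$-cocycle. If this part equals $\dd_0b$, with $b$ having the same pair, then subtracting $\dd b$ lowers the leading pair. As $\N^2$ is well ordered, it suffices to prove the vanishing statements for $\dd_0$. This differential preserves $q$ and the elements $T_j$, which leaves three cases.

\smallskip
Case 1: one-cocycles of degree $\theta>s_{\min}$. Let $z=\sum_ac_aJ_a(T)$ and choose $i$ with $s_i=s_{\min}$. The coefficient of $X_i$ in $\dd_0z$ is $\sum_ac_aJ_{a+e_i}(T)$. These symbols have degree $\theta-s_i>0$, so they are linearly independent. Hence $\dd_0z=0$ forces $z=0$.

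\smallskip
Case 2: two-cocycles with $q=1$ and $\theta>\theta_*$. Identify $J_a(T)$ with the monomial $\xi^a\in\R[\xi_0,\dots,\xi_d]$ and write $z=\sum_iX_i\wedge g_i$. Since $\theta-s_i-s_j>0$ for $i\neq j$, no symbol is truncated in $\dd_0z$. The equation $\dd_0z=0$ thus reads $\xi_jg_i=\xi_ig_j$ in the polynomial ring. As $d\ge1$, it follows that $g_i=\xi_ig$ for a single polynomial $g$, and $z=\dd_0g$.

\smallskip
Case 3: two-cocycles with $q=2$ and $\theta>\theta_*$. We show that they vanish. View $z$ as an antisymmetric tensor, and fix $T,T'\in\mathfrak T$ and $m\in\N^{d+1}$. For $a\in\mathbb Z^{d+1}$, let $c(a)$ be the coefficient of $J_a(T)\otimes J_{m-a}(T')$ in $z$, with $c(a)=0$ if this is not a basis element. Suppose that $c(a)\neq0$. The degrees of the two factors add up to $\theta>s_0+s_1$. So the first exceeds $s_0$ or the second exceeds $s_1$.

In the first situation, $J_{a+e_0}(T)\otimes J_{m-a}(T')$ is a basis element. Its coefficient in the $X_0$-component of $\dd_0z$ is $c(a)+c(a+e_0)$, so $c(a+e_0)\neq0$. In the second, $J_a(T)\otimes J_{m-a+e_1}(T')$ is a basis element. Its coefficient in the $X_1$-component is $c(a)+c(a-e_1)$, so $c(a-e_1)\neq0$. Either way, we have found a point in the support of $c$ with a larger value of $a_0-a_1$. The support is finite, so it is empty.
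\end{proof}

Let $\Sh(\CP)=\bigoplus_{m\ge0}\CP^{\otimes m}$ be the Hopf algebra of words with the shuffle product and deconcatenation. It is graded by the sum of the degrees of the letters. By Proposition~\ref{prop:vanishing}, there is a degree-preserving projection $\pi:B\to\CP$ that vanishes on $1$ and on $\bar B^2$. In the manner of Hairer and Kelly \cite{HK}, we set
\[
\Phi(1)=1,\qquad\Phi(b)=\sum_{m\ge1}\pi^{\otimes m}\bar\Delta^{(m-1)}b,\quad b\in\bar B .
\]
In bidegree $(\theta,n)$, the terms with $m>n+\theta/s_{\min}$ vanish.

\begin{theorem}\label{thm:shuffle}
Let $d\ge1$, and let $B$ be $\Tp$ for an arbitrary rule, or any other Hopf algebra of Taylor type.
\begin{enumerate}
\item[(i)] The map $\Phi:B\to\Sh(\CP)$ is an injective morphism of Hopf algebras. The space of letters $\CP$ is spanned by the $X_i$ and by elements of degree at most $s_{\min}$.
\item[(ii)] If a graded subcoalgebra of $\Sh(\CP)$ is contained in $\Phi(B)$ in all degrees at most $\theta_*$, then it is contained in $\Phi(B)$.
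\item[(iii)] Statement (ii) is false if $\theta_*$ is replaced by any smaller number.
\end{enumerate}
\end{theorem}

Concretely, to decide whether a combination of words lies in $\Phi(B)$, one deconcatenates it into three parts and tests only the middle factors of degree at most $\theta_*$.

\begin{proof}
(i) The map $\Phi$ is the unique coalgebra morphism whose component on letters is $\pi$. The maps $b\otimes b'\mapsto\Phi(bb')$ and $b\otimes b'\mapsto\Phi(b)\Phi(b')$ are coalgebra morphisms. They have the same component on letters because $\pi(\bar B^2)=0$, so they agree. A morphism of conilpotent coalgebras that is injective on primitive elements is injective. The statement on degrees is part of Proposition~\ref{prop:vanishing}.

(ii) We identify $B$ with its image. Let $C$ be such a subcoalgebra and suppose that $C\not\subset B$. Choose $w\in C\setminus B$, homogeneous of some degree $\theta$, whose longest word is as short as possible. Then $\theta>\theta_*$. The tensor $\bar\Delta w$ lies in $C\otimes C$ and involves only shorter words, so it lies in $\bar B\otimes\bar B$. It is a cocycle by coassociativity. By Proposition~\ref{prop:vanishing}, $\bar\Delta w=\bar\Delta b$ for some $b\in B$ of degree $\theta$. Then $w-b$ is primitive in $\Sh(\CP)$, so it is a letter. There is no non-zero letter of degree $\theta$. Hence $w=b$, a contradiction.

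(iii) Choose $i\neq j$ with $s_i+s_j=\theta_*$. The words $1$, $X_i$, $X_j$ and $X_i\otimes X_j$ span a subcoalgebra, which lies in $B$ in degrees below $\theta_*$. The last word is not in $B$, because $X_i\wedge X_j$ is not in the image of $\dd$.
\end{proof}

\begin{remark}
The assumption $d\ge1$ is needed. For $d=0$ and $k$ large, $X_0\wedge J_0(X^k\Xi_p)$ is a non-zero cocycle. It is not a coboundary: if $a$ is the largest edge decoration in a one-node element $b\neq0$ of the same degree, then $\dd b$ contains a symbol $J_{a+1}$. So $H^2(\Tp)$ is non-zero in arbitrarily large degrees. Note also that we bound the degree of the letters but do not give a basis of $\CP$, which is infinite-dimensional in general.
\end{remark}

In view of Theorem~\ref{thm:free}, one might hope that the conditions in (ii) only ask certain letters to commute. We now rule this out, for every choice of letters. Let $G$ be a graph on an alphabet of any cardinality. Let $\R\langle G\rangle$ be the Hopf algebra generated by the letters, which are primitive, with the relations that adjacent letters commute. For instance, $\CF(W)$ is of this form. The commutation classes of words form a basis of $\R\langle G\rangle$. The dual basis spans the \emph{partially commutative shuffle algebra} $\Sh(G)$, whose infinitesimal characters are the primitive formal series in these classes.

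\begin{lemma}\label{lem:compact}
If two such primitive series satisfy $[x,[x,y]]=0$, then $[x,y]=0$.
\end{lemma}

\begin{proof}
Setting all but finitely many letters to zero, we may assume that the alphabet is finite. The components of $x$ and $y$ of each length are then Lie polynomials. Let $\mathbb G$ be the group with one generator $g_a$ for each letter $a$, and the same commutation relations. Distinct classes of words remain distinct in $\mathbb G$ \cite{Par}. The morphism from formal series to $\R[\mathbb G][[t]]$ given by $a\mapsto t(g_a-g_a^{-1})$ is therefore injective, as one sees from the terms of exponent sum $m$ in the coefficient of $t^m$.

Under this morphism, Lie series become skew for the involution $g^*=g^{-1}$. The coefficient of the identity of $\mathbb G$ defines a trace $\mathrm{Tr}$ with values in $\R[[t]]$. For $z=[x,y]$ we obtain
\[
\mathrm{Tr}(z^*z)=-\mathrm{Tr}([x,y]z)=\mathrm{Tr}(y[x,z])=0 .
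\]
If $z$ were non-zero, the lowest coefficient on the left would be a non-zero sum of squares.
\end{proof}

\begin{theorem}\label{thm:nogo}
Let $d\ge1$, and let $R$ be a bounded rule with $A\neq\emptyset$. For every graph $G$, there is no injective Hopf morphism $\CH_R\to\R\langle G\rangle$ and no surjective Hopf morphism $\Sh(G)\to\Tp$.
\end{theorem}

\begin{proof}
Either morphism would embed the Lie algebra $\V_R^+$ in the primitive series. It thus suffices to contradict Lemma~\ref{lem:compact} in $\V_R^+$. Choose $p,q,c$ with $\{(q,c)\}\in R_p$, and an integer $N$ larger than the zeroth coordinate of every element of $A$. Set $a=c+Ne_0$ and
\[
\sigma=I_a(X_1^M\Xi_q),\qquad\tau=I_a(X_0^NX_1^M\Xi_p),
\]
with $M$ so large that both degrees are positive.

When a tree with root edge $a$ is grafted, only the terms with $\ell_0\ge1$ in \eqref{eq:graft} can conform. So for any tree $\rho$ with root edge $a$, we have $\rho\tri\sigma=0$ and $\lb\sigma,\rho\rb=\sigma\tri\rho$. This is a combination of trees with root edge $a$ and a smaller total power of $X_0$ than $\rho$. Hence $\ad_\sigma^{N+1}\tau=0$. On the other hand $\ad_\sigma\tau\neq0$, since the term $\ell=Ne_0$ conforms. Taking $x=\sigma$ and $y=\ad_\sigma^j\tau$, with $j$ maximal such that $\ad_\sigma^{j+1}\tau\neq0$, gives the contradiction.
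\end{proof}

\section{A shuffle embedding for multi-indices}\label{sec:multi}

Consider variables $z_k$, $k\in\N$, and $z_n$, $n\in\N^{d+1}\setminus\{0\}$, together with the derivations
\[
D^{(0)}=\sum_k(k+1)z_{k+1}\partial_{z_k},\qquad D^{(n)}=\partial_{z_n}\ \ (n\neq0),\qquad\partial_i=\sum_{n\in\N^{d+1}}(n_i+1)z_{n+e_i}D^{(n)} .
\]
For a multi-index $\gamma$ and a fixed $\alpha_0>0$, set
\[
[\gamma]=\sum_kk\gamma(k)-\sum_{n\neq0}\gamma(n),\qquad\alpha(\gamma)=\alpha_0([\gamma]+1)+\sum_{n\neq0}|n|_\s\gamma(n).
\]
Let $L^+$ be the Lie algebra spanned by the $\partial_i$ and by the derivations $I_n(\gamma)=z^\gamma D^{(n)}/n!$ with $[\gamma]\ge0$ and $|n|_\s<\alpha(\gamma)$. We use the following result of \cite{LOT}, written there for $d=1$; see \cite{JZ} for general $d$. The envelope $U(L^+)$ is in non-degenerate duality with a Hopf algebra $\mathsf T^+$, which is the polynomial algebra on generators $X_i$ and $J_n(\gamma)$ dual to this basis of $L^+$, the $X_i$ being primitive.

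\begin{theorem}\label{thm:multi}
Let $d\ge1$. The Hopf algebra $\mathsf T^+$ is of Taylor type, so it satisfies all the conclusions of Theorem~\ref{thm:shuffle}. It is not a Hopf quotient of any $\Sh(G)$.
\end{theorem}

\begin{proof}
Take $\mathfrak T=\{\gamma:[\gamma]\ge0\}$, $\nu(\gamma)=[\gamma]+1$ and $\kappa(\gamma)=\sum_{n\neq0}(n_0+\dots+n_d)\gamma(n)$. Acting on monomials, $I_n(\gamma)$ raises $\nu$ by $\nu(\gamma)$ and $\alpha$ by $\alpha(\gamma)-|n|_\s$. The derivation $\partial_i$ preserves $\nu$, raises $\alpha$ by $s_i$ and raises $\kappa$ by one. So $L^+$, and with it $\mathsf T^+$, is graded as in Definition~\ref{def:taylor}. The map $\dd$ is the transpose of the bracket. The $I_n(\gamma)$ span a subalgebra, the $\partial_i$ commute, and
\[
[I_n(\gamma),\partial_i]=I_{n-e_i}(\gamma)-(\partial_iz^\gamma)\,D^{(n)}/n!\,.
\]
The last term is a combination of elements $I_n(\gamma')$ with $\kappa(\gamma')=\kappa(\gamma)+1$. Transposing gives the second condition of Definition~\ref{def:taylor}.

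For the last statement, take $n\neq0$, $x=z_1^MD^{(n)}$ and $y=z_1^Mz_nD^{(n)}$. These lie in $L^+$ for $M$ large. One has $[x,y]=z_1^{2M}D^{(n)}\neq0$ and $[x,[x,y]]=0$. We conclude by Lemma~\ref{lem:compact}, as in the proof of Theorem~\ref{thm:nogo}.
\end{proof}

\end{document}
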